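\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\cP{{\mathcal P}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two theorems on pure Gauss sums]{Short proofs of two theorems on pure
Gauss sums and skew Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11L05, 11T22, 11T24, 05B10}

\begin{abstract}
Momihara (2020) classified, with the help of a computer, the pure Gauss sums of
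extension degree $f=3,5,7,9,11,13,17,19,23$, and used a class of pure Gauss sums
to construct skew Hadamard difference sets with explicit duals. We give short
proofs of both theorems. The first is deduced by hand from a classification that
holds for every odd prime power $f$. For the second, all the roots of unity
involved are found at once from an integer vector whose squared length is $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $q=p^f$ be a power of a prime $p$, and put $\zeta_n=\exp(2\pi i/n)$. The
additive characters of $\F_q$ are the maps $\psi_a(x)=\psi(ax)$, $a\in\F_q$,
where $\psi(x)=\zeta_p^{\Tr_{q/p}(x)}$. The {\it Gauss sum} attached to a
multiplicative character $\theta$ is
\[
G_q(\theta)=\sum_{x\in\F_q^\ast}\theta(x)\psi(x),
\]
and it is called {\it pure} when $G_q(\theta)/\sqrt q$ is a root of unity. We
write $\eta_N$ for a multiplicative character of order $N$.

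The classical pure Gauss sums are the quadratic ones ($N=2$) and the
semi-primitive ones ($-1$ is a power of $p$ modulo $N$). Evans~\cite{E77,E81}
proved that there are no others when $N$ is a prime power, and found further
families for general $N$. Aoki treated the degrees $f\le4$ in \cite{A97}. In
\cite{A04,A12} he expressed purity in terms of Dirichlet characters and showed
that, for each $f$, only finitely many $N$ occur outside the semi-primitive case.

Purity depends only on $N$ and the subgroup $\langle p\rangle$ of
$(\Z/N\Z)^\times$; see Proposition~\ref{prop:crit}. Let $\overline p$ be the least
positive integer generating this subgroup. For odd $f>1$, let $\cP_f^\ast$ be the
set of pairs $(N,\overline p)$ such that $p$ has order $f$ modulo $N$ and
$G_{p^f}(\eta_N)$ is pure. None of these is semi-primitive, since $-1$ has order
$2$. Momihara obtained the following list.

\begin{theorem}[{\cite[Theorem~3.9]{M1}}]\label{thm:list}
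We have
\begin{align*}
\cP_3^\ast&=\{(14,9),(42,25),(78,55)\},\\
\cP_5^\ast&=\{(62,33),(110,31)\},\\
\cP_7^\ast&=\{(254,129)\},\\
\cP_9^\ast&=\{(146,37),(1022,513)\},\\
\cP_{11}^\ast&=\{(46,3),(178,39),(4094,2049)\},\\
\cP_{13}^\ast&=\{(16382,8193)\},\\
\cP_{17}^\ast&=\{(262142,131073)\},\\
\cP_{19}^\ast&=\{(1048574,524289)\},\\
\cP_{23}^\ast&=\{(94,3),(356962,83663),(16777214,8388609)\}.
\end{align*}
\end{theorem}

The proof in \cite{M1} starts from Aoki's bound $N/2\mid 2^{4f}-1$, sieves the
divisors with four further necessary conditions, and tests the survivors by
computer. The later paper \cite{M2} handles a related problem in the same manner.

Pure Gauss sums also produce difference sets. A difference set $D$ in an abelian
group is {\it skew Hadamard} if $D$, $-D$ and $\{0\}$ partition the group. Feng and
Xiang~\cite{FX}, and then Chen and Feng~\cite{CF}, found unions of cyclotomic
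classes of order $2m$ with this property when $2$ is a power of $p$ modulo $m$.
The second principal result of \cite{M1}, restated below as
Theorem~\ref{thm:skew}, gives such unions for a wider class of pure Gauss sums and
identifies their duals. Its proof evaluates the roots of unity in these sums by a
lemma of Evans, an induction on the prime divisors of $m$, the Davenport--Hasse
product formula and quadratic reciprocity.

The aim of this paper is to reprove both theorems in full and more simply. In
Section~\ref{sec:class} we classify the pure Gauss sums for {\it every} odd prime
power $f$ (Theorem~\ref{thm:class}), without Aoki's bound and without a computer.
Theorem~\ref{thm:list} is then read off from the factorization of $2^f-1$. In
Section~\ref{sec:appli} we replace the evaluation of the roots of unity by one use
of Parseval's identity. The outside results that we need are Stickelberger's
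theorem, the nonvanishing of $L(0,\chi)$ for odd $\chi$, Kronecker's theorem on
roots of unity, and the Davenport--Hasse lifting formula.

Several ingredients are borrowed. Proposition~\ref{prop:crit} is known, and we
include its short proof. Comparing two odd characters that differ in one component
is the technique of \cite[Section~3.1]{M1}, which builds on \cite{A04}. The
sufficiency part of Theorem~\ref{thm:class} is contained in
\cite[Corollary~8]{E81} and \cite[Section~3.2]{M1}. The function $F$ of
Section~\ref{sec:appli} is a rescaled image of the Singer circulant weighing matrix
used in \cite{CF}, and combining integrality with a sum of squares is a familiar
device for difference sets \cite{CXS,CF}. What we add is the choice of one
auxiliary character of odd order in Section~\ref{sec:class}, and the passage from
$F$ to a difference of two of its translates in Section~\ref{sec:appli}. Our
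attributions to Aoki and Evans follow the accounts in \cite{M1,M2}.

\section{Preliminaries}
\subsection{Basic properties of Gauss sums}
The following facts can be found in \cite[Chapters~1 and 11]{BEW}. Here $[x]_N$ is
the least nonnegative residue of $x$ modulo $N$, and $\theta$ is nontrivial.
\begin{itemize}
\item[(i)] $G_q(\theta)\overline{G_q(\theta)}=q$, and
$G_q(\eta_2)^2=\eta_2(-1)q$ for odd $q$.
\item[(ii)] $\sum_{x\in\F_q^\ast}\theta(x)\psi(ax)=\theta(a)^{-1}G_q(\theta)$ for
$a\ne0$.
\item[(iii)] (Lifting formula.) If $\theta'$ is the composite of $\theta$ with the
norm $\F_{q^s}^\ast\to\F_q^\ast$, then
$G_{q^s}(\theta')=(-1)^{s-1}G_q(\theta)^s$.
\item[(iv)] (Stickelberger's theorem.) For $N>1$, the valuations of
$G_{p^f}(\eta_N)$ at the primes above $p$, normalized so that $p$ has valuation
$1$, are the numbers
\[
S(t)=\frac1N\sum_{i=0}^{f-1}[tp^i]_N,\qquad t\in(\Z/N\Z)^\times.
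\]
\end{itemize}

\subsection{Pure Gauss sums}
A Dirichlet character $\chi$ is {\it odd} if $\chi(-1)=-1$. We always evaluate a
Dirichlet character through the primitive character inducing it, so that
$\chi(x)=0$ exactly when $x$ is not prime to the conductor.

\begin{proposition}[\cite{E77,A04}]\label{prop:crit}
Let $N>1$ divide $q-1=p^f-1$. The following are equivalent.
\begin{itemize}
\item[(1)] $G_q(\eta_N)$ is pure.
\item[(2)] $S(t)=f/2$ for all $t\in(\Z/N\Z)^\times$.
\item[(3)] Every odd character $\chi$ of conductor dividing $N$ with $\chi(p)=1$
takes the value $1$ at some prime divisor of $N$.
\end{itemize}
\end{proposition}
\begin{proof}
By (i), $G_q(\eta_N)^2/q$ is a unit at all primes not above $p$, and all its
conjugates have absolute value $1$. So (1) and (2) are equivalent by (iv) and
Kronecker's theorem. Next, for a character $\chi$ of $(\Z/N\Z)^\times$,
\[
\sum_t\chi(t)\Big(\frac f2-S(t)\Big)
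=\Big(\sum_{i=0}^{f-1}\chi(p)^{-i}\Big)
\sum_t\chi(t)\Big(\frac12-\frac{[t]_N}{N}\Big),
\]
where $t$ runs over $(\Z/N\Z)^\times$. The first factor on the right is nonzero
only if $\chi(p)=1$, when it equals $f$. The second vanishes for even $\chi$, by
$t\mapsto-t$. For odd $\chi$ it equals
$L(0,\chi)\prod_{\ell\mid N}(1-\chi(\ell))$, with $\ell$ prime, because the Hurwitz
zeta function satisfies $\zeta(0,x)=\frac12-x$. As $L(0,\chi)\neq0$
\cite[Chapter~4]{W}, Fourier inversion shows that (2) and (3) are equivalent.
\end{proof}

\begin{corollary}[cf.\ \cite{E81,M1}]\label{cor:basic}
Suppose that $N>1$ and that $G_q(\eta_N)$ is pure.
\begin{itemize}
\item[(1)] If $f$ is odd, then $N=2m$ with $m$ odd, and $m\mid(q-1)/(p-1)$.
\item[(2)] If $N'\mid N$ and $N'$ has the same prime divisors as $N$, then
$G_q(\eta_{N'})$ is pure.
\end{itemize}
\end{corollary}
\begin{proof}
We have $\sum_{i=0}^{f-1}[p^i]_N=fN/2$. If $f$ is odd, this forces $N=2m$. The left
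side is then a sum of $f$ odd numbers, so $m$ is odd. Reducing modulo $m$ gives
$m\mid 1+p+\dots+p^{f-1}$. Part (2) is immediate from
Proposition~\ref{prop:crit}(3).
\end{proof}

\subsection{Skew Hadamard difference sets}
Let $Q\equiv3\pmod 4$ be a prime power, and let $D$, $-D$ and $\{0\}$ partition
$\F_Q$. By Fourier inversion, $D$ is a difference set if and only if
$\psi_a(D)=\sum_{x\in D}\psi(ax)$ has absolute value $\sqrt{Q+1}/2$ for all
$a\neq0$. This certainly holds if $2\psi_a(D)+1=\pm\sqrt{-Q}$ for all $a\ne0$. The
{\it dual} of $D$ is then
\[
D^\perp=\{\psi_a\mid 2\psi_a(D)+1=\sqrt{-Q}\}.
\]
We take $\sqrt{-Q}=G_Q(\eta_2)$. The other square root would replace $D^\perp$ by
its inverse, which is also called the dual in \cite{M1}.

\section{Pure Gauss sums with $f$ an odd prime power}\label{sec:class}
In this section $f=\ord_N(p)$ is odd and greater than $1$. By
Corollary~\ref{cor:basic} we may assume that $N=2m$, where $m=m_1\cdots m_r>1$ and
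the $m_i$ are powers of distinct odd primes $p_i$. Put
\[
U=(\Z/m\Z)^\times=U_1\times\dots\times U_r,\qquad U_i=(\Z/m_i\Z)^\times,
\]
and let $X$ be the group of characters $\chi$ of $U$ with $\chi(p)=1$. Note that
$\chi(p_i)=0$ if the $i$th component of $\chi$ is nontrivial. Call $\chi$
{\it full} if all its components are nontrivial. By Proposition~\ref{prop:crit},
purity is equivalent to the following condition.
\begin{itemize}
\item[(C)] Every odd $\chi\in X$ takes the value $1$ at one of $2,p_1,\dots,p_r$.
\end{itemize}
In particular, (C) gives $\chi(2)=1$ for every full odd $\chi\in X$.

Let $\alpha_i$ generate the Sylow $2$-subgroup of the cyclic character group of
$U_i$. Then $\alpha_i$ is odd, and $\alpha_i(x)=1$ if and only if $x$ is a unit of
odd order modulo $m_i$. Hence $\alpha_i\in X$. If $p_i\in\{3,5\}$, then $\alpha_i$
is a faithful character modulo $p_i$, and therefore
\begin{equation}\label{eq:35}
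1\notin\{\alpha_i(2),\alpha_i(3),\alpha_i(5)\}\qquad\text{if }p_i\in\{3,5\}.
\end{equation}
Finally, if $\alpha$ has $2$-power order and $\beta$ has odd order, then both are
powers of $\alpha\beta$. So $(\alpha\beta)(x)=1$ implies $\alpha(x)=\beta(x)=1$.

\subsection{Necessary conditions}
\begin{lemma}\label{lem:nec}
Assume {\rm(C)}.
\begin{itemize}
\item[(1)] If $\alpha_i(2)=1$ for all $i$, then $2\in\langle p\rangle$ modulo $m$.
\item[(2)] If $p\equiv1\pmod{m_i}$, then $m_i\in\{3,5\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We must show that $\chi(2)=1$ for all $\chi\in X$. The characters of $2$-power
order are products of the $\alpha_i$, so it suffices to consider a character
$\beta\in X$ of odd order. Suppose that its $j$th component is nontrivial. Then
$\beta\prod_i\alpha_i$ and $\beta\prod_{i\neq j}\alpha_i$ are both full, and one of
them is odd. Hence $\beta(2)=1$.

(2) Let $\rho\in X$ generate the character group of $U_i$, and suppose that
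$\phi(m_i)>4$. Choose $e\in\{1,2\}$ so that $\chi=\rho^e\prod_{j\neq i}\alpha_j$ is
odd. Both $\chi$ and $\chi\rho^2$ are full and odd, so $\rho(4)=1$. As $\rho$ is
faithful, $m_i=3$, a contradiction.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:class}
Let $f=\ord_N(p)>1$ be a power of an odd prime $\ell$. Then $G_{p^f}(\eta_N)$ is
pure if and only if $N=2m$ with $m$ odd and one of the following holds.
\begin{itemize}
\item[(a)] $2\in\langle p\rangle$ modulo $m$.
\item[(b)] $m=\ell p_1$ and $p\equiv1\pmod\ell$, where $p_1$ is a prime dividing
$2^f-1$ or $\ell^f-1$, and $(\ell,p_1)$ is $(3,2f+1)$, $(3,4f+1)$ or $(5,2f+1)$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (C), and let $L=\{i\mid p\not\equiv1\pmod{m_i}\}$. This set is nonempty, and
$m_i\in\{3,5\}$ for $i\notin L$ by Lemma~\ref{lem:nec}(2).

{\it Case 1: some $\beta\in X$ of odd order has a nontrivial $i$th component for
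every $i\in L$.} For each $j$, the odd character $\alpha_j\beta$ vanishes at all
$p_i$ with $i\in L$. By (C), $\alpha_j$ takes the value $1$ at $2$ or at some $p_i$
with $i\notin L$. Now \eqref{eq:35} shows that no $p_j$ is $3$ or $5$. Hence
$L=\{1,\dots,r\}$, and so $\alpha_j(2)=1$ for all $j$. Lemma~\ref{lem:nec}(1)
gives (a).

{\it Case 2: there is no such $\beta$.} Suppose that $|L|\ge2$. Choose nonzero
residues $b_i$ modulo $\ell$, for $i\in L$, with sum $0$: use pairs $1,-1$, and one
triple $1,1,-2$ if $|L|$ is odd. The order of $p$ in $U_i$ is a positive power of
$\ell$, so $U_i$ has a character $\beta_i$ of $\ell$-power order with
$\beta_i(p)=\zeta_\ell^{b_i}$. Then $\prod_{i\in L}\beta_i$ puts us in Case~1. Thus
we may assume that $L=\{1\}$. For the same reason $U_1/\langle p\rangle$ has no
nontrivial character of odd order. Therefore $\phi(m_1)=2^af$, where $2^a$ is the
order of $\alpha_1$.

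If $r=1$, then $\alpha_1(2)=1$ by (C), and (a) holds. Let $r>1$. For $j>1$, (C)
and \eqref{eq:35} give $\alpha_j(p_1)=1$. Hence $p_j\mid p_1-1\mid 2^af$, and so
$p_j=\ell$. It follows that $r=2$ and $m_2=\ell\in\{3,5\}$. Since $p_1\nmid 2^af$,
we also have $m_1=p_1=2^af+1$. Applying (C) to $\alpha_1$, we see that $2$ or
$\ell$ has odd order modulo $p_1$; that is, $p_1$ divides $2^f-1$ or $\ell^f-1$. It
remains to bound $a$.
\begin{itemize}
\item If $\ell=3$ and $a\ge3$, then $\alpha_1^2\alpha_2$ and $\alpha_1^4\alpha_2$
are full and odd. This gives $\alpha_1(2)^2=\alpha_1(2)^4=-1$, which is absurd.
\item If $\ell=5$ and $a\ge2$, then $\alpha_1^2\alpha_2$ and $\alpha_1^2\alpha_2^3$
are full and odd. This gives $\alpha_2(4)=1$, which is false.
\end{itemize}
Thus (b) holds.

Conversely, under (a) every $\chi\in X$ has $\chi(2)=1$. Under (b), put $m_1=p_1$
and $m_2=\ell$, so that $X=\langle\alpha_1\rangle\times\langle\alpha_2\rangle$. The
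powers of $\alpha_1$ take the value $1$ at $2$ or $\ell$, and those of $\alpha_2$
take it at $p_1$. There is no other odd character in $X$ when
$(\ell,p_1)=(3,2f+1)$. In the two remaining cases there is exactly one, the Jacobi
symbol $\big(\frac{\cdot}{m}\big)$. It takes the value $1$ at $2$, because
$m=12f+3$ or $m=10f+5$, respectively, and so $m\equiv7\pmod 8$. Hence (C) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
In case (a), $m>1$ divides $2^f-1$. If $f$ is prime, then $2$ has order $f$ modulo
every such $m$, so (a) says that $\langle p\rangle=\langle2\rangle$. The same is
true for $f=9$, except that $m=7$ is excluded because $9\nmid\phi(7)$. By
Dirichlet's theorem on primes in progressions, each of these subgroups arises from
a prime $p$. As is classical, $2^f-1$ is prime for $f=3,5,7,13,17,19$, and we have
the prime factorizations
\[
2^9-1=7\cdot73,\qquad 2^{11}-1=23\cdot89,\qquad 2^{23}-1=47\cdot178481.
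\]
The number $\overline p$ is the least positive odd integer congruent modulo $m$ to
some $2^i$ with $\gcd(i,f)=1$. For $m=2^f-1$ it is $m+2$. For
$m=73,23,89,47,178481$ it is $37,3,39,3,83663$, attained at $i=8,8,7,19,18$,
respectively.

Case (b) concerns only $f=3,5,9$. For $f=3$, both $7\mid2^3-1$ and $13\mid3^3-1$
hold. For $f=5$, we have $11\mid5^5-1$. For $f=9$, neither $19$ nor $37$ divides
$2^9-1$ or $3^9-1=2\cdot13\cdot757$. So $N$ is $42$, $78$ or $110$. Here
$p\equiv1\pmod{2\ell}$ and $p$ has order $f$ modulo $p_1$, whence $\overline p$ is
$25$, $55$ or $31$, respectively.
\end{proof}

\section{The application to skew Hadamard difference sets}\label{sec:appli}
We keep the notation $N=2m=2m_1\cdots m_r$, and let $q=p^f$, where $f=\ord_N(p)$ is
now any odd number. The hypothesis of \cite{M1} is the following.
\begin{itemize}
\item[($\star$)] The Gauss sums over $\F_q$ of order $2\prod_{i\in J}m_i$ are pure
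whenever $1\in J\subseteq\{1,\dots,r\}$.
\end{itemize}

\subsection{The roots of unity}
\begin{proposition}\label{prop:sign}
Assume {\rm($\star$)}, and let $\omega$ be a primitive element of $\F_q$. There is
an integer $A$ such that
\begin{equation}\label{eq:sign}
G_q(\theta)=\theta(\omega^{2A})\,G_q(\eta_2)
\end{equation}
for $\theta=\eta_2$ and for every $\theta$ of order $2h$ with $p_1\mid h\mid m$.
\end{proposition}
\begin{proof}
Let $K=\F_q^\ast/\langle\omega^m\rangle$, and let $g\in K$ have order $m_1$. For a
character $\lambda$ of $K$, put
$\epsilon(\lambda)=G_q(\eta_2\lambda)/G_q(\eta_2)$, so that
$|\epsilon(\lambda)|=1$. We have $\lambda(g)\neq1$ exactly when $p_1$ divides the
order of $\lambda$. In that case $\epsilon(\lambda)$ is a root of unity, by
($\star$) and Corollary~\ref{cor:basic}(2). For a coset $x\in K$, define
\[
F(x)=\frac1{G_q(\eta_2)}\sum_{y\in x}\eta_2(y)\psi(y),\qquad
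d(x)=F(x)-F(xg^{-1}).
\]
Then
\begin{equation}\label{eq:fourier}
\sum_{x\in K}d(x)\lambda(x)=(1-\lambda(g))\,\epsilon(\lambda).
\end{equation}

We claim that $d(x)\in\Z$. By Corollary~\ref{cor:basic}(1), each coset $x$ is stable
under multiplication by $b\in\F_p^\ast$. So $\zeta_p\mapsto\zeta_p^b$ multiplies
the numerator and the denominator of $F(x)$ by the same sign $\eta_2(b)$, and
$d(x)$ is rational. By (i), $qd(x)$ is an algebraic integer. So is $md(x)$, by
Fourier inversion, since the right side of \eqref{eq:fourier} is always an
algebraic integer. As $\gcd(q,m)=1$, the claim follows.

Parseval's identity now gives
\[
\sum_{x\in K}d(x)^2=\frac1m\sum_\lambda|1-\lambda(g)|^2=2 .
\]
Since also $\sum_xd(x)=0$, the function $d$ is $1$ at one point $c$, is $-1$ at
another point $cu$, and vanishes elsewhere. Thus \eqref{eq:fourier} becomes
\[
(1-\lambda(g))\,\epsilon(\lambda)=(1-\lambda(u))\,\lambda(c).
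\]
Taking absolute values for a faithful $\lambda$, we get $u=g$ or $u=g^{-1}$.

Suppose that $u=g^{-1}$, and let $\lambda$ have order $p_1$. Then
$G_q(\eta_2\lambda)=-\lambda(cg^{-1})G_q(\eta_2)$. All values of $\lambda$ are
congruent to $1$ modulo $1-\zeta_{p_1}$, so this yields
$G_q(\eta_2)\equiv-G_q(\eta_2)$. Hence $1-\zeta_{p_1}$ divides $2q$, which is
impossible. Therefore $u=g$, and $\epsilon(\lambda)=\lambda(c)$ whenever
$\lambda(g)\neq1$. As $m$ is odd, the coset $c$ contains a square $\omega^{2A}$,
and \eqref{eq:sign} follows.
\end{proof}

\begin{remark}\label{rem:A}
Modulo $m$, our $A$ is the constant of \cite{M1}. Indeed, normalize
$\eta_N(\omega)=\zeta_N$, write $\eta_N=\eta_2\lambda_1\cdots\lambda_r$ with
$\lambda_i$ of order $m_i$, and write $A=\sum_is_im/m_i$ with $s_i\in\Z$. Then
$\eta_N(\omega^{2A})=\prod_i\zeta_{m_i}^{s_i}$, so
$\lambda_i(\omega^{2A})=\zeta_{m_i}^{s_i}$. By \eqref{eq:sign},
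\[
G_q(\eta_2\lambda_1)=\zeta_{m_1}^{s_1}G_q(\eta_2),\qquad
G_q(\eta_2\lambda_1\lambda_i)=\zeta_{m_i}^{s_i}G_q(\eta_2\lambda_1)\quad(i\ge2).
\]
These equations determine $s_i$ modulo $m_i$, and they are the ones that define the
$s_i$, and thereby $A$, in \cite[Section~4.2]{M1}.
\end{remark}

\subsection{The difference sets and their duals}
Let $s$ be an odd positive integer and $Q=q^s$. Let $\gamma$ be a primitive element
of $\F_Q$, and let $C_i=\gamma^i\langle\gamma^N\rangle$ for $i\in\Z/N\Z$. Let $A$
be given by Proposition~\ref{prop:sign} for the norm
$\omega=\gamma^{(Q-1)/(q-1)}$ of $\gamma$.

\begin{theorem}[{\cite[Theorem~4.16]{M1}}]\label{thm:skew}
Assume {\rm($\star$)} and $p\equiv3\pmod4$. Let $I\subseteq\Z/N\Z$ be a complete
system of residues modulo $m$ such that $\sum_{i\in I}\zeta_{2h}^{\,i}=0$ for every
divisor $h>1$ of $m/m_1$. Then $D=\bigcup_{i\in I}C_i$ is a skew Hadamard
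difference set in $(\F_Q,+)$, and
\[
D^\perp=\Big\{\psi_a\ \Big|\ a\in\bigcup_{i\in-I+2As}C_i\Big\}.
\]
\end{theorem}
\begin{proof}
Since $Q\equiv3\pmod4$, we have $-1\in C_m$. The complement of $I$ is $I+m$, so
$D$, $-D$ and $\{0\}$ partition $\F_Q$. Let $\delta$ be $1$ on $D$ and $-1$ on
$-D$. Its expansion in multiplicative characters of $\F_Q$ is
\[
\delta=\sum_{\theta^N=1}b_\theta\,\theta,\qquad
b_\theta=\frac{1-\theta(\gamma)^m}{N}\sum_{i\in I}\theta(\gamma)^{-i}.
\]
The first factor of $b_\theta$ vanishes if $\theta$ has odd order. The second
vanishes if $\theta$ has order $2h$ with $1<h\mid m/m_1$, being a Galois conjugate
of $\sum_{i\in I}\zeta_{2h}^{\,i}$. Every remaining $\theta$ is the lift of a
character to which \eqref{eq:sign} applies. By (iii), it satisfies
$G_Q(\theta)=\theta(\gamma^{2As})\sqrt{-Q}$. Hence, for $a\ne0$, (ii) gives
\[
2\psi_a(D)+1=\sum_{x\neq0}\delta(x)\psi(ax)
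=\sum_\theta b_\theta\,\theta(a)^{-1}G_Q(\theta)
=\delta(\gamma^{2As}/a)\sqrt{-Q}.
\]
So $D$ is a difference set, and $\psi_a\in D^\perp$ if and only if
$\gamma^{2As}/a\in D$.
\end{proof}

\section{Concluding remarks}
For a prime $f\ge7$, Theorem~\ref{thm:class} says that $\cP_f^\ast$ has exactly one
member for each divisor $m>1$ of $2^f-1$. Over all odd primes $f$, the only other
orders are $42$, $78$ and $110$. For higher prime powers, case (b) also occurs at
$(f,N)=(27,654)$, $(125,2510)$ and $(243,2922)$, in agreement with the tables of
\cite{M1}. Those tables also show that the hypothesis on $f$ cannot be dropped: the
pair $(186,7)\in\cP_{15}^\ast$ falls under neither (a) nor (b). We do not classify
$\cP_f^\ast$ for general odd $f$.

\end{document}
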